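\documentclass[10pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\gs}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\title{The second largest Erd\H{o}s-Ko-Rado sets of generators of the finite classical polar spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
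We prove a Hilton-Milner theorem for sets of pairwise intersecting generators of the parabolic, elliptic, symplectic and Hermitian polar spaces. In all but finitely many of these spaces of rank at least $6$ we classify the second largest maximal Erd\H{o}s-Ko-Rado sets. The same statement is false in rank $5$. For the parabolic and elliptic quadrics, and for the symplectic spaces of even order, we determine the second largest size in every rank at least $4$ and over every finite field.
\end{abstract}

\section{Introduction}

\subsection{Polar spaces}

A non-degenerate quadratic, alternating or Hermitian form over $\F_q$ defines a finite classical polar space, whose subspaces are the totally singular or totally isotropic ones. All dimensions in this article are vector space dimensions. The maximal subspaces are the \emph{generators}, and their dimension is the \emph{rank}. The polar spaces of rank $d$, with their usual parameter $e$, are as follows.
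\[
\begin{array}{c|cccccc}
&\cQ^+(2d-1,q)&\cH(2d-1,q)&\cQ(2d,q)&\cW(2d-1,q)&\cH(2d,q)&\cQ^-(2d+1,q)\\\hline
e&0&1/2&1&1&3/2&2
\end{array}
\]
In the Hermitian cases $q$ is a square. For even $q$ we identify $\cW(2d-1,q)$ with the isomorphic space $\cQ(2d,q)$, so from now on symplectic spaces have odd order. We put
\[
s=q^e,\qquad [n]=\frac{q^n-1}{q-1},\qquad N_n=\prod_{i=0}^{n-1}(q^is+1),\qquad D_n=q^{\binom n2}s^n,
\]
and write $\gs nkq$ for the Gaussian coefficient. If $e>0$, then $D_n\le N_n<2.4D_n$, since $\prod_{i\ge1}(1+2^{-i})<2.4$. The \emph{distance} between two generators is the codimension of their intersection in either of them. Generators at distance $1$ are \emph{adjacent}. The following facts are standard, see \cite[Section 9.4]{bcn} and \cite{ht}.

\begin{theorem}
\begin{itemize}
\item A polar space of rank $n$ has $N_n$ generators. If $U$ has codimension $i$ in a generator $\pi$, then $D_i$ generators meet $\pi$ in exactly $U$.
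\item The \emph{residue} $U^\perp/U$ of a $k$-space $U$ is a polar space of the same type and of rank $n-k$. For every generator $\sigma$, the \emph{projection} $\sigma^U=(U+(\sigma\cap U^\perp))/U$ is a generator of the residue.
\item The generators of $\cQ^+(2n+1,q)$ form two classes, two generators being in the same class exactly when their distance is even. Taking the \emph{section} with a non-tangent hyperplane maps each class bijectively onto the set of generators of $\cQ(2n,q)$. This lowers the dimension of an intersection by at most one.
\end{itemize}
\end{theorem}

\subsection{Erd\H{o}s-Ko-Rado sets}

Erd\H{o}s, Ko and Rado \cite{ekr} proved that, for $n\ge2k$, no intersecting family of $k$-subsets of an $n$-set is larger than the family of all $k$-subsets on one element. Hilton and Milner found out how much is lost when a common element is forbidden.

\begin{theorem}[\cite{hm}]
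Let $n>2k$. An intersecting family of $k$-subsets of an $n$-set without a common element has at most $\binom{n-1}{k-1}-\binom{n-k-1}{k-1}+1$ members.
\end{theorem}

A version for vector spaces was obtained in \cite{bbc}. We are concerned with the version for polar spaces.

\begin{definition}
An \emph{Erd\H{o}s-Ko-Rado set}, or \emph{EKR set}, is a set of generators any two of which meet non-trivially. It is \emph{maximal} if no other EKR set contains it. Two sets of generators are \emph{cross-intersecting} if each element of the first meets each element of the second.
\end{definition}

\begin{example}\label{star}
The $N_{d-1}$ generators on a point form an EKR set, a \emph{point-pencil}. For odd $d$, two generators of one class of $\cQ^+(2d+1,q)$ meet in even dimension, so they meet if and only if their sections do. Hence the class-preserving collineation group of $\cQ^+(2d+1,q)$ permutes the EKR sets of $\cQ(2d,q)$. For $\cQ(2d,q)$, $d$ odd, we call two EKR sets \emph{equivalent} if they are in the same orbit of this group. For the other polar spaces we use their own collineation group.

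A \emph{star} is a set equivalent to a point-pencil. The only stars that are not point-pencils are the generator classes of the hyperplane sections $\cQ^+(2d-1,q)$ of $\cQ(2d,q)$, $d$ odd.
\end{example}

Building on the eigenvalue bounds of Stanton \cite{sta}, Pepe, Storme and Vanhove described the largest EKR sets.

\begin{theorem}[\cite{psv}]\label{largest}
Consider a polar space of rank $d\ge4$ with $e>0$, other than $\cH(2d-1,q)$ with $d$ odd. Its largest EKR sets are the stars.
\end{theorem}

Upper bounds for the excluded spaces are given in \cite{im,met}. Smaller maximal EKR sets were classified in rank $3$, see \cite{bh,planes}, and a Hilton-Milner theorem for non-maximal subspaces of symplectic spaces is in \cite{ylw}. For generators in arbitrary rank, De Boeck settled the hyperbolic quadrics of odd rank, whose largest EKR sets are the two classes.

\begin{theorem}[\cite{db}]\label{deboeck}
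Let $q\ge3$. A second largest maximal EKR set of $\cQ^+(4n+1,q)$ consists of one generator and all generators of the other class that meet it.
\end{theorem}

In this article we treat the five families with $e>0$. We show that, in all but finitely many of these spaces of rank $d\ge6$, the second largest maximal EKR set is unique up to equivalence and has size
\[
h_d=N_{d-1}-D_{d-1}+q^{d-1}s .
\]
This is Theorem \ref{main}. Theorem \ref{quadrics} shows that for parabolic and elliptic quadrics the second largest size is $h_d$ for all $d\ge4$ and all $q$. Section \ref{sec:examples} shows that the bound $6$ in Theorem \ref{main} is sharp.

The proof of Theorem \ref{deboeck} uses that the two largest EKR sets partition the generators. For $e>0$ the main difficulty is to find a star to which a given set is close, although the set may be smaller than a star by a factor of about $s$. We use eigenvalues to find a member $\pi$ with many other members at distance $2$. We then study the subspaces in which the members meet $\pi$, and show that such a $\pi$ cannot exist unless the set is concentrated on a star. For Theorem \ref{quadrics} we use a different tool, a compression for generators of quadrics.

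\section{Counting results}

In this section the polar space has rank $n\ge2$. Implied constants are absolute unless stated otherwise, and $f\gtrsim g$ means $g=O(f)$. For a set $\cS$ of generators and a point $P$ we put
\[
\cS_P=\{\sigma^P:\sigma\in\cS,\ P\subseteq\sigma\},\qquad \cS^P=\{\sigma^P:\sigma\in\cS,\ P\not\subseteq\sigma\}.
\]

\begin{lemma}\label{proj}
Let $\pi,\sigma,\tau$ be generators.
\begin{itemize}
\item[(a)] If $U\subseteq\tau$ and $\sigma\cap U=0$, then $\dim(\sigma\cap\tau)=\dim(\sigma^U\cap\tau^U)$.
\item[(b)] Let $P$ be a point of $\pi$. There are $q^{n-1}s$ generators not on $P$ with projection $\pi^P$, and they are adjacent to $\pi$.
\item[(c)] If $\pi=(\sigma\cap\pi)\oplus(\tau\cap\pi)$, then $\sigma\cap\tau=0$.
\item[(d)] Let $\cS$ be an EKR set and $\ell$ a line. The sets $\cB_X=\{\sigma^\ell:\sigma\in\cS,\ \sigma\cap\ell=X\}$, for the points $X$ of $\ell$, are pairwise cross-intersecting. At most $q^{n-2}s|\cB_X|$ elements of $\cS$ meet $\ell$ in exactly $X$.
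\end{itemize}
\end{lemma}
\begin{proof}
(a) We have $(U+(\sigma\cap U^\perp))\cap\tau=U\oplus(\sigma\cap\tau)$.

(b) These are the generators that meet $\pi$ in one of its $q^{n-1}$ hyperplanes not on $P$.

(c) A vector of $\sigma\cap\tau$ is perpendicular to $\pi$, so it lies in $\pi$ by maximality.

(d) If $\sigma$ and $\tau$ meet $\ell$ in different points, then $\sigma\cap\tau$ lies in $\ell^\perp$ and is disjoint from $\ell$. This gives the first claim. The second is (b) in the residue of $X$.
\end{proof}

By (a), $\cS_P$ and $\cS^P$ are cross-intersecting for every EKR set $\cS$, as observed in \cite{ihr}. The next lemma plays the role that the count for two generators plays in \cite{db}.

\begin{lemma}\label{two}
Let $e>0$. Put $\gamma=1$ if $e\ge1$ and $\gamma=3/4$ if $e=1/2$. At most $N_n-D_n-\gamma D_n/s$ generators meet two given distinct generators.
\end{lemma}
\begin{proof}
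Let $x,y$ be generators at distance $i$. Among the $D_n$ generators disjoint from $x$, let $c_i$ be the proportion disjoint from $y$. There are $q^{j(n-i)}\gs ijq$ subspaces of dimension $j$ in $y$ that are disjoint from $x$, and each is on $D_{n-j}$ generators disjoint from $x$. M\"obius inversion gives
\[
c_i=\sum_j(-1)^jq^{\binom j2}q^{j(n-i)}\gs ijq\frac{D_{n-j}}{D_n}=\sum_j\gs ij{1/q}(-1/s)^j .
\]
This is a Rogers-Szeg\H{o} polynomial. Its recurrence \cite[Chapter 3]{and} reads
\[
c_{i+1}=(1-1/s)c_i+(1-q^{-i})c_{i-1}/s .
\]
Hence $c_i\le\max\{c_1,c_2\}$ for $i\ge1$. Both $c_1=1-1/s$ and $c_2=1-1/s-1/(qs)+1/s^2$ are at most $1-\gamma/s$. Finally, $(2-c_i)D_n$ generators are disjoint from $x$ or from $y$.
\end{proof}

\begin{notation}\label{spectral}
Let $e>0$. Let $M_i$ be the operator that averages a real function on the generators over the generators at distance $i$. These operators have common orthogonal eigenspaces $V_0,\dots,V_n$, where $V_0$ consists of the constants. By \cite[Section 9.4]{bcn} and \cite[Theorem 4.3.6]{van}, the eigenvalues $u_i(j)$ of $M_i$ on $V_j$ satisfy
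\[
\theta_j:=u_1(j)=\frac{s[n-j]-[j]}{s[n]},\qquad \lambda_j:=u_n(j)=(-1)^jq^{-j(n-j)}s^{-j},\qquad u_i(n)=(-1/s)^i,
\]
\begin{equation}\label{rec}
s[n]\theta_ju_i(j)=[i]u_{i-1}(j)+(s-1)[i]u_i(j)+q^is[n-i]u_{i+1}(j).
\end{equation}
We have $-1/s\le\theta_j\le1/q$ for $j\ge1$. On any interval of indices, $|\lambda_j|$ is largest at an endpoint. In particular $|\lambda_j|\le|\lambda_1|$ for $0<j<n$, and also for $j=n$ if $e\ge1$.

The \emph{density} of a non-empty set $\cB$ of generators is $|\cB|/N_n$. Its \emph{weight} $w_j$ is the proportion of the squared norm of its characteristic function $1_{\cB}$ that lies in $V_j$. So $\sum_jw_j=1$, and $w_0$ is the density. The sum $\sum_jw_ju_i(j)$ is the mean of $M_i1_{\cB}$ on $\cB$, so it is non-negative.

We put $\kappa=s$ if $e=1/2$ and the rank is odd, and $\kappa=1$ otherwise.
\end{notation}

For $e=1/2$ the eigenvalue $\lambda_n$ is too large to be useful. We offset it with a second distance relation, an idea from \cite{im,met}.

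\begin{lemma}\label{top}
If $e=1/2$, then the weights of any set satisfy $|\lambda_n|w_n\le w_0/2+O(\kappa)\sum_{0<j<n}|\lambda_j|w_j$.
\end{lemma}
\begin{proof}
Let $j\ge1$. Since $|\theta_j|\le1/s$, equation \eqref{rec} gives $|u_{n-1}(j)|\le s|\lambda_j|$ and then $|u_{n-2}(j)|=O(s^3|\lambda_j|)$. So for the odd number $i\in\{n-1,n-2\}$ we have $|u_i(j)|=O(s^{n-i}\kappa|\lambda_j|)$, while $u_i(n)=-s^{n-i}|\lambda_n|$. Now divide $\sum_jw_ju_i(j)\ge0$ by $s^{n-i}\ge2$.
\end{proof}

For $e\ge1$, part (a) of the next lemma is contained in \cite{ihr}.

\begin{lemma}\label{cross}
Let $e>0$, and let $\cA,\cB$ be cross-intersecting sets of densities $\alpha,\beta$.
\begin{itemize}
\item[(a)] We have $\min\{\alpha,\beta\}=O(\kappa q^{1-n}/s)$. If $e\ge1$, then $\min\{|\cA|,|\cB|\}\le N_{n-1}$.
\item[(b)] Suppose $\beta\ge\varepsilon q^{-n}s^{-2}$ with $\varepsilon>0$. Then $\alpha=O(q^{2-n})$ if $e\ge1$, and $\alpha=O(q^{2-n}+s^{\sqrt{2n+2}-n-1})$ if $e=1/2$. Here the constants depend on $\varepsilon$ only.
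\end{itemize}
\end{lemma}
\begin{proof}
(a) Passing to a subset, assume $\alpha=\beta$. Let $\bar w_j$ be the mean of the $j$-th weights of the two sets. Since $\langle1_{\cA},M_n1_{\cB}\rangle=0$, the Cauchy-Schwarz inequality gives $\beta\le\sum_{j\ge1}|\lambda_j|\bar w_j$. For $e\ge1$ we get $\beta\le|\lambda_1|(1-\beta)$, that is, $|\cB|\le N_{n-1}$. For $e=1/2$, Lemma \ref{top} gives $\beta\le\beta/2+O(\kappa|\lambda_1|)$.

(b) Let $w_j$ be the weights of $\cB$. The function $M_n1_{\cB}$ has mean $\beta$ and vanishes on $\cA$. By Chebyshev's inequality,
\[
\alpha\le\beta^{-1}\sum_{j\ge1}\lambda_j^2w_j .
\]
The terms with $|\lambda_j|\le|\lambda_1|$ contribute at most $\lambda_1^2/\beta=O(q^{2-n})$. This leaves the term $j=n$ for $e=1/2$.

In this case two random generators meet in dimension $k$ with probability $p_k=\gs nkq D_{n-k}/N_n=\Theta(s^{-k^2})$. Let $m=\dim V_n$. The orthogonal projection onto $V_n$ has entry $mu_i(n)/N_n$ at pairs at distance $i$. Therefore $1/m=\sum_kp_ks^{2k-2n}\gtrsim s^{1-2n}$, and $w_n\le m\beta s^{-n}\mathbb{E}(s^k)$, where now $k$ is the dimension in which two random elements of $\cB$ meet.

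Put $k_0=\sqrt{2n+2}$. A given value $k$ has probability at most $p_k/\beta=O(s^{k_0^2-k^2})$. For $k>k_0$ we have $k+k_0^2-k^2\le k_0-(k-k_0)$, so $\mathbb{E}(s^k)=O(s^{k_0})$. Thus $\lambda_n^2w_n/\beta=O(s^{k_0-n-1})$.
\end{proof}

\begin{corollary}\label{sum}
Let $e\ge1$. If $\cA,\cB$ are cross-intersecting and $|\cA|\ge|\cB|\ge1$, then $|\cA|+q|\cB|\le N_n-D_n+q$.
\end{corollary}
\begin{proof}
This is clear if $|\cB|=1$. Otherwise, by Lemmas \ref{two} and \ref{cross}(a), it suffices that $q(N_{n-1}-1)\le D_n/s=q^{n-1}D_{n-1}$. For $n=2$ this is an equality. For $n=3$ it follows from $N_2\le\frac{15}8D_2$, and for $n\ge4$ from $N_{n-1}<2.4D_{n-1}$.
\end{proof}

Next we show that a dense set of generators disjoint from $\pi$ has a constant projection from only few hyperplanes of $\pi$.

\begin{lemma}\label{forms}
Let $\Sigma$ be a set of $\rho D_n>0$ generators disjoint from a generator $\pi$. Let $Z$ be the set of hyperplanes $H$ of $\pi$ for which $\sigma^H$ is the same for all $\sigma\in\Sigma$.
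\begin{itemize}
\item[(a)] If $Z$ spans a $k$-space in the dual of $\pi$, then $\rho\le s^{-k}$.
\item[(b)] Let the polar space be $\cH(2n-1,q)$, or $\cW(2n-1,q)$ with $q$ odd. If $|Z|\ge11q^{j-2}$ for an integer $j\ge2$, then $\rho\le q^{-(j^2-1)/2}$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Take a basis of $\pi$ with coordinate hyperplanes $H_1,\dots,H_n$, where $H_1,\dots,H_k\in Z$. Each $\sigma\in\Sigma$ has a unique dual basis $f_1,\dots,f_n$, and $\sigma^{H_i}=\langle H_i,f_i\rangle/H_i$. There is one possibility for $\sigma^{H_i}$ if $i\le k$, and there are at most $s$ otherwise. This choice determines $f_i$ modulo $H_i$. Orthogonality to $f_1,\dots,f_{i-1}$ then leaves $q^{n-i}$ possibilities for $f_i$. So $|\Sigma|\le s^{n-k}q^{\binom n2}$.

(b) Let $b$ be the form, and fix a generator $\pi'$ disjoint from $\pi$. A generator $\sigma$ disjoint from $\pi$ is the graph of a linear map $T:\pi'\to\pi$. Via $b(Tu,u')$, these generators correspond bijectively to the symmetric forms on $\pi'$, respectively (after a fixed scaling) to the Hermitian forms on $\pi'$. Identify the hyperplane $H=\pi\cap u^\perp$ with the point $\langle u\rangle$ of $\pi'$. Then $\sigma^H=\langle H,u+Tu\rangle/H$ determines $b(Tu,u)$. So $\Sigma$ lies in a coset of the group $I$ of forms vanishing on the points of $Z$. We must show that $I$ has index at least $q^{(j^2-1)/2}$.

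Let $\varphi:\pi'\to\F_q^j$ be a uniformly random linear map, and let $0\ne v\in\F_q^j$. The events $v\in\varphi(z)$, $z\in Z$, are pairwise independent. As $q\ge3$, their probabilities add up to $\eta=|Z|(q-1)q^{-j}\ge7/q$. By the second moment inequality, at least one of them occurs with probability at least $\eta/(1+\eta)>2/q$. So we can fix $\varphi$ such that $Y=\bigcup_{z\in Z}\varphi(z)$ has density greater than $2/q$ in $\F_q^j$.

A non-zero quadratic form vanishes on a set of density at most $2/q$, so none vanishes on $Y$. In the Hermitian case, let $\psi$ be a non-trivial additive character of $\F_s$. For a Hermitian form $g$ of rank $r$, the mean of $\psi(g(v,v))$ is $(-1/s)^r$, which is at most $s^{-2}$ if $r>0$. Hence the common zeros of two $\F_s$-independent Hermitian forms have density at most $s^{-2}(1+(s^2-1)s^{-2})<2/q$. So at most $s$ Hermitian forms vanish on $Y$.

The pull-back under $\varphi$ of a form on $\F_q^j$ lies in $I$ only if that form vanishes on $Y$. So the index of $I$ is at least $q^{j(j+1)/2}$, respectively $s^{j^2-1}$.
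\end{proof}

\begin{lemma}\label{lines}
Let $X,X'$ be independent and identically distributed random $2$-subspaces of $\F_q^n$. The proportion of subspaces of codimension $2$ that meet every possible value of $X$ is
\[
O\left(q^{-2}\Pr(X\cap X'\ne0)+q^{-1}\Pr(X=X')\right).
\]
\end{lemma}
\begin{proof}
For a uniformly random linear map $\varphi:\F_q^n\to\F_q^2$, let $Y(\varphi)$ be the probability over $X$ that $\varphi$ is injective on $X$. Its mean is $p=(1-q^{-1})(1-q^{-2})$. The map $\varphi$ is injective on each of two given $2$-spaces with probability $p^2$, $p^2/(1-q^{-2})$ or $p$, according as they meet in dimension $0$, $1$ or $2$. So $\operatorname{Var}(Y)/p^2$ satisfies the stated bound, and hence so does $\Pr(Y=0)$. But $Y=0$ whenever $\varphi$ is not surjective or its kernel is one of the subspaces counted.
\end{proof}

\section{Classification results}

In this section the polar space has rank $d$, and $e>0$.

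\begin{example}\label{hmset}
Let $d\ge4$ and let $P$ be a point of a generator $\pi$. Let $\cM(P,\pi)$ consist of the generators on $P$ that meet $\pi$ in at least a line, together with all generators adjacent to $\pi$. This is an EKR set. It has $N_{d-1}-D_{d-1}$ elements on $P$ and $q^{d-1}s$ other elements, so its size is $h_d<N_{d-1}$. It has no common point and it contains adjacent generators, so it lies in no star.
\end{example}

We will show that every EKR set has only few elements outside a suitable star. To this end we study a counterexample.

\begin{notation}\label{setup}
In Lemmas \ref{degrees}--\ref{pointcase} we assume $d\ge6$, we fix $\varepsilon>0$, and $\cS$ is an EKR set with at least $\varepsilon N_{d-1}/s$ elements outside each star. Every set equivalent to $\cS$ has the same property. Implied constants depend on $\varepsilon$ only, and $o(\cdot)$ refers to $d+q\to\infty$.

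For $\pi\in\cS$, let $x_i(\pi)$ be the number of elements of $\cS$ meeting $\pi$ in dimension $i$. Let $\delta(\pi)$ be the proportion of the generators at distance $2$ from $\pi$ that belong to $\cS$. Put
\[
\delta_0=\frac1{q^2s\kappa}\ge q^{-4}.
\]
Note that $\kappa=1$, unless $e=1/2$ and $d\ge7$ is odd, in which case $\kappa=s=\sqrt q$.
\end{notation}

\begin{lemma}\label{degrees}
\begin{itemize}
\item[(a)] Every point is on $o(N_{d-1}/s)$ elements of $\cS$.
\item[(b)] For all but at most one of the points $X$ of a line $\ell$, only $O(\kappa q^{3-d}N_{d-1}/s)$ elements of $\cS$ meet $\ell$ in exactly $X$.
\item[(c)] If $e\le1$, then every line meets $o(N_{d-1}/(s^2\kappa))$ elements of $\cS$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $P$ be a point. By Lemma \ref{proj}(b), the density of $\cS^P$ is at least $\varepsilon q^{1-d}s^{-2}$. By Lemma \ref{cross}(b), the density $\alpha$ of $\cS_P$ is $O(q^{3-d})$, plus $O(s^{\sqrt{2d}-d})$ if $e=1/2$. Note that $\sqrt{2d}-d$ is less than $-2$ for $d=6$ and less than $-3$ for $d\ge7$. It follows that $s\alpha=o(1)$ in all cases, and that $s^2\kappa\alpha=o(1)$ if $e\le1$. The former is (a).

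Part (b) follows from Lemmas \ref{proj}(d) and \ref{cross}(a), the latter in rank $d-2$.

For (c), add the elements on the exceptional point in (b) to those counted at the other $q$ points of the line. The latter number is $O(\kappa q^{4-d}N_{d-1}/s)$, which is small enough because $s\kappa^2q^{4-d}\le q^{11/2-d}$.
\end{proof}

\begin{lemma}\label{choice}
If $d+q$ is large enough, there is a $\pi\in\cS$ with $\delta(\pi)\gtrsim\delta_0$ such that $x_1(\pi)\gtrsim|\cS|$ if $e>1$, and $x_1(\pi)+x_2(\pi)\gtrsim|\cS|$ if $e\le1$.
\end{lemma}
\begin{proof}
Let $w_j$ be the weights of $\cS$ and let $\mu$ be its density, so $\mu\gtrsim|\lambda_1|/s$. Put $J=\{1\}$ if $e>1$ and $J=\{1,d\}$ if $e\le1$. Let $\Lambda$ be the largest $|\lambda_j|$ with $j\notin J\cup\{0\}$. Then $\Lambda=|\lambda_d|=(q/s)^{d-1}|\lambda_1|$ if $e>1$, and $\Lambda=|\lambda_{d-1}|=s^{2-d}|\lambda_1|$ if $e\le1$. Hence
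\begin{equation}\label{gap}
\Lambda/\mu=O\left(q(q/s)^{d-2}\right)\ \text{ if }e>1,\qquad \Lambda/\mu=O(s^{3-d})\ \text{ if }e\le1 .
\end{equation}
In particular $\kappa\Lambda=o(\mu)$.

As $\cS$ is an EKR set, $\sum_j\lambda_jw_j=0$, so $\mu\le\sum_{j\ge1}|\lambda_j|w_j$. For $e\ge1$ this gives $\sum_{j\in J}w_j\gtrsim1/s$. For $e=1/2$, Lemma \ref{top} gives $\mu=O(\kappa|\lambda_1|w_1+\kappa\Lambda)$, so $w_1\gtrsim1/(s\kappa)$. Since $|\theta_j|\gtrsim1/q$ for $j\in J$, in all cases
\[
\sum_j\theta_j^2w_j\gtrsim\delta_0 .
\]
The left side is the probability that a random walk of two steps, started at a random element of $\cS$, ends in $\cS$. Such a walk ends at a uniformly random generator at distance $2$, except with probability $1/[d]=o(\delta_0)$. So the mean of $\delta$ on $\cS$ is $\gtrsim\delta_0$.

Now consider the function
\[
g=\prod_{j\in J}(M_1-\theta_j)\,M_d1_{\cS}.
\]
The operator applied here has eigenvalue at least $1/2$ on $V_0$. It vanishes on $V_j$ for $j\in J$, and its other eigenvalues are $O(\Lambda/\min\{q,s\})$. So $g$ has mean at least $\mu/2$ and variance $O(\mu\Lambda^2/\min\{q,s\}^2)$. By Chebyshev's inequality and \eqref{gap}, the proportion of elements of $\cS$ with $g<\mu/4$ is $O((q/s)^{2d-4})$ if $e>1$, and $O(s^{4-2d})$ if $e\le1$. This is $o(\delta_0)$, because $\delta_0=q^{-4}$ for $e=2$, $\delta_0=q^{-7/2}$ for $e=3/2$, and $\delta_0\ge s^{-6}$ for $e\le1$. As $\delta\le1$, some $\pi\in\cS$ has both $\delta(\pi)\gtrsim\delta_0$ and $g(\pi)\ge\mu/4$.

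The last inequality implies that $(M_d1_{\cS})(\tau)\gtrsim\mu$ for some generator $\tau$ at distance at most $|J|$ from $\pi$. So $\tau$ is disjoint from $\gtrsim\mu D_d\gtrsim|\cS|$ elements of $\cS$. Each of them meets $\pi$ in dimension at least $1$ and at most $|J|$.
\end{proof}

The next two lemmas show that such a $\pi$ cannot exist.

\begin{lemma}\label{linecase}
Let $\pi\in\cS$. Suppose that $e\le1$ and $x_2(\pi)\gtrsim|\cS|$, or that the polar space is parabolic and $x_1(\pi)+x_2(\pi)\gtrsim|\cS|$. Then $\delta(\pi)=o(\delta_0)$.
\end{lemma}
\begin{proof}
Under the first hypothesis, let $X=\sigma\cap\pi$, with $\sigma$ uniformly random among the elements counted by $x_2(\pi)$. Let $X'$ be an independent copy. By Lemma \ref{degrees}(c), and since a line is on $N_{d-2}$ generators,
\begin{equation}\label{probs}
\Pr(X\cap X'\ne0)=o(1/(s\kappa)),\qquad\Pr(X=X')=O(q^{2-d}).
\end{equation}
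At least a proportion $\delta(\pi)$ of the subspaces of codimension $2$ in $\pi$ are of the form $\tau\cap\pi$ with $\tau\in\cS$. By Lemma \ref{proj}(c) they meet every value of $X$. Lemma \ref{lines} gives $\delta(\pi)=o(\delta_0)+O(q^{1-d})=o(\delta_0)$.

Under the second hypothesis, view $\cQ(2d,q)$ as a section of $\cQ^+(2d+1,q)$. Let $\hat\sigma$ denote the generator on $\sigma$ in a fixed class. Let $\check\sigma=\hat\sigma$ if $d$ is odd, and let $\check\sigma$ be the other generator on $\sigma$ if $d$ is even. Then $\dim(\check\sigma\cap\hat\pi)$ is always even. So $X=\check\sigma\cap\hat\pi$ is a line whenever $\sigma$ is counted by $x_1(\pi)+x_2(\pi)$. Choose such a $\sigma$ uniformly at random.

We check \eqref{probs}. The second estimate holds as before. For the first, we show that a line $\ell$ of the hyperbolic quadric meets $\check\sigma$ for only $o(N_{d-1}/q^2)$ elements $\sigma\in\cS$. If $\ell$ lies on $\cQ(2d,q)$, this is Lemma \ref{degrees}(c). For odd $d$ we can always arrange this by passing to an equivalent set. So let $d$ be even, and let $\ell$ meet $\cQ(2d,q)$ in one point. That point is again covered by Lemma \ref{degrees}(c). For each of the other $q$ points $R$ of $\ell$, the generators $\check\sigma/R$ with $R\subseteq\check\sigma$ pairwise meet and lie in one class of a hyperbolic quadric of even rank $d$. Their sections form an EKR set of $\cQ(2d-2,q)$, so there are at most $N_{d-2}$ of them by Lemma \ref{cross}(a). As $qN_{d-2}=o(N_{d-1}/q^2)$, this proves \eqref{probs}.

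There are $\delta(\pi)q^3\gs d2q$ elements $\tau\in\cS$ at distance $2$ from $\pi$. For each of them $\hat\tau\cap\hat\pi$ has codimension $2$ in $\hat\pi$, and each such subspace arises at most $q$ times. So these subspaces form a proportion $\gtrsim\delta(\pi)$ of all subspaces of codimension $2$ in $\hat\pi$. We conclude as before.
\end{proof}

In the next proof we work in the generalised quadrangles on subspaces of codimension $2$, as was done for the cases of equality in \cite{psv,ihr}.

\begin{lemma}\label{pointcase}
Suppose that the polar space is not parabolic, and that $\pi\in\cS$ has $x_1(\pi)\gtrsim|\cS|$. Then $\delta(\pi)=o(\delta_0)$.
\end{lemma}
\begin{proof}
For a point $R$ of $\pi$ let $\Sigma_R=\{\sigma\in\cS:\sigma\cap\pi=R\}$. Call $R$ \emph{rich} if $|\Sigma_R|\ge x_1(\pi)/(2[d])$. The rich points account for at least $x_1(\pi)/2\gtrsim N_{d-1}/s$ elements. By Lemma \ref{degrees}(a) the largest $\Sigma_R$ has size $o(N_{d-1}/s)$. By Lemma \ref{degrees}(b) all others have size $O(\kappa q^{3-d}N_{d-1}/s)$. So there are $\gtrsim q^{d-3}/\kappa$ rich points. If $K$ is their span and $k=\dim K$, then
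\begin{equation}\label{span}
q^{-k}=O(\kappa q^{2-d}).
\end{equation}

For a rich point $R$, let $Z_R$ be the set of hyperplanes $H$ of $\pi$ on $R$ for which $\sigma^H$ is the same for all $\sigma\in\Sigma_R$. Let $\zeta$ be the maximum of $|Z_R|/[d-1]$ over the rich points. We claim that
\begin{equation}\label{zeta}
d\zeta q^2\kappa/s=o(1).
\end{equation}
We apply Lemma \ref{forms} in the residue of $R$, where $\rho\gtrsim q^{1-d}/s$.

If $e>1$ and $Z_R$ spans a space of dimension $r$, then $s^r=O(q^{d-1}s)$. Hence $\zeta=O(q^{1-(d-1)(1-1/e)})$. So the left side of \eqref{zeta} is $O(dq^{(3-d)/2})$ for $e=2$, and $O(dq^{(11-2d)/6})$ for $e=3/2$.

If $e\le1$, take $j=\lfloor d/2\rfloor+1$. We have $\rho\gtrsim q^{-d}$, while $(j^2-1)/2-d$ is at least $1/2$ and tends to infinity with $d$. So $|Z_R|<11q^{j-2}$ once $d+q$ is large. The left side of \eqref{zeta} is then $O(dq^{3-\lceil d/2\rceil}\kappa/s)$. This is $O(1/s)$ for $d=6$ and $O(dq^{3-\lceil d/2\rceil})$ for $d\ge7$. The claim follows.

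Now let $U$ have codimension $2$ in $\pi$. Its residue is a generalised quadrangle with $q+1$ points on a line and $s+1$ lines on a point. The generators $\tau$ with $\tau\cap\pi=U$ correspond to the $qs^2$ lines disjoint from the line $\pi^U$. Let $a(U)$ be the number of these $\tau$ in $\cS$. Then $\delta(\pi)$ is the mean of $a(U)/(qs^2)$.

Let $R\not\subseteq U$ be a rich point, let $H=U+R$, and let $\sigma\in\Sigma_R$. By Lemma \ref{proj}(a), the line $\sigma^U$ meets $\pi^U$ in exactly the point $H/U$, and it meets $\tau^U$ for every $\tau$ counted by $a(U)$. This has three consequences.
\begin{itemize}
\item[(i)] We have $a(U)\le qs$.
\item[(ii)] If $a(U)>0$, then $H\in Z_R$. Indeed, for a fixed $\tau$, the line $\sigma^U$ is the unique line on $H/U$ that meets $\tau^U$. So $U+(\sigma\cap U^\perp)=H+(\sigma\cap H^\perp)$ does not depend on $\sigma$.
\item[(iii)] If $U+K=\pi$, then $a(U)\le q$. Indeed, two suitable rich points give two lines that meet $\pi^U$ in different points. These lines are disjoint, so they have $q+1$ transversals, one of which is $\pi^U$.
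\end{itemize}

Choose $U$ uniformly at random. Then $K\subseteq U$ with probability at most $q^{-2k}$. Considering the $q+1$ hyperplanes on $U$, we see that $U+K\ne\pi$ with probability at most $(q+1)q^{-k}$. Fix $k\le d$ rich points spanning $K$. If $U+K=\pi$ and $a(U)>0$, then one of them, say $R$, satisfies $R\not\subseteq U$ and $U+R\in Z_R$. For a given $R$ this has probability at most $\zeta$. Altogether
\[
\delta(\pi)\le q^{-2k}+\frac{(q+1)q^{-k}}s+\frac{d\zeta}{s^2}.
\]
By \eqref{span} and \eqref{zeta} we get $\delta(\pi)/\delta_0=O(s\kappa^3q^{6-2d}+\kappa^2q^{5-d})+o(1)=o(1)$.
\end{proof}

\begin{theorem}\label{concentration}
Let $\varepsilon>0$. In all but finitely many polar spaces with $e>0$ and $d\ge6$, every EKR set has fewer than $\varepsilon N_{d-1}/s$ elements outside some star.
\end{theorem}
\begin{proof}
Suppose that $\cS$ is as in Notation \ref{setup}, with $d+q$ large. The generator $\pi$ of Lemma \ref{choice} satisfies the hypothesis of Lemma \ref{linecase} or of Lemma \ref{pointcase}. So $\delta(\pi)\gtrsim\delta_0$ and $\delta(\pi)=o(\delta_0)$. Hence $d+q$ is bounded in terms of $\varepsilon$.
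\end{proof}

We have arrived at the main result.

\begin{theorem}\label{main}
The following holds in all but finitely many parabolic, elliptic, symplectic and Hermitian polar spaces of rank $d\ge6$. An EKR set that is not contained in a star has at most
\[
h_d=\prod_{i=0}^{d-2}(q^{i+e}+1)-q^{\binom{d-1}2+e(d-1)}+q^{d-1+e}
\]
elements, with equality if and only if it is equivalent to $\cM(P,\pi)$. So the largest maximal EKR sets are the stars, and the second largest are the sets equivalent to $\cM(P,\pi)$.
\end{theorem}
\begin{proof}
Let $\cS$ be an EKR set that lies in no star and has $|\cS|\ge h_d$. Apply Theorem \ref{concentration} with $\varepsilon=1/4$. After passing to an equivalent set, there is a point $P$ that is missed by fewer than $N_{d-1}/(4s)$ elements of $\cS$. The set $\cS^P$ is not empty. If it had two elements, Lemma \ref{two} would give
\[
|\cS|<N_{d-1}-D_{d-1}-\frac{3D_{d-1}}{4s}+\frac{N_{d-1}}{4s}<h_d .
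\]
So $\cS^P=\{\pi^P\}$ for a generator $\pi$ on $P$. By Lemma \ref{proj}(a) and (b), $\cS\subseteq\cM(P,\pi)$, and equality follows from the sizes. The remaining assertions follow from Example \ref{hmset}.
\end{proof}

\begin{remark}
In particular, Theorem \ref{main} holds over every field once $d$ exceeds an absolute constant, and in every rank $d\ge6$ once $q$ does. Its proof does not use Theorem \ref{largest}, and it includes the spaces $\cH(2d-1,q)$ of odd rank.
\end{remark}

\section{Quadrics of arbitrary rank and order}

For quadrics we now prove the bound $h_d$ without exceptions. The tool is an analogue of the shifting of \cite{ekr}. We call a set of generators \emph{$t$-intersecting} if any two of its elements meet in dimension at least $t$.

Let $P=\langle p\rangle$ be a point of a quadric. Write the vector space as $\langle p\rangle\oplus W\oplus\langle p'\rangle$, with quadratic form $ap+w+a'p'\mapsto aa'+f(w)$. Let $b$ be the bilinear form of $f$, and identify the residue of $P$ with $W$. The points not collinear with $P$ are the points $O_w=\langle p'+w-f(w)p\rangle$, $w\in W$. The generators not on $P$ with projection $x$ are
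\[
(x,w)=O_w+\{z-b(z,w)p:z\in x\},\qquad w\in W .
\]
The generator $(x,w)$ depends only on the coset $w+x$, and it contains $O_v$ exactly when $v\in w+x$. We call these \emph{coordinates at $P$}.

The intersection of $(x,w)$ and $(y,v)$ meets $P^\perp$ in a copy of $x\cap y\cap(w-v)^\perp$. It has a point outside $P^\perp$ exactly when the two cosets meet. So, with $k=\dim(x\cap y)$,
\begin{equation}\label{dim}
\dim\big((x,w)\cap(y,v)\big)=\begin{cases}k+1&\text{if }w-v\in x+y,\\ k&\text{if }w-v\in(x\cap y)^\perp\setminus(x+y),\\ k-1&\text{otherwise.}\end{cases}
\end{equation}

\begin{definition}
Let $\cS$ be a set of generators of a quadric, and let $P,Q$ be non-collinear points. Take coordinates at $P$ with $O_0=Q$. For each $x\in\cS^P$ choose one element $(x,w_x)\in\cS$. Replace every $(x,w)\in\cS$ by $(x,w-w_x)$, and keep the elements on $P$. The result is a \emph{compression} of $\cS$ from $P$ towards $Q$.

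Given $\cS$ and $Q$, we call $P$ \emph{good} if every element of $\cS^P$ is the projection of an element of $\cS$ on $Q$.
\end{definition}

A compression preserves the size of $\cS$ and the projection of each element from $P$. On a hyperbolic quadric it therefore preserves the class of each element. The generators on $Q$ project bijectively from $P$, and the compression has $|\cS^P|$ elements on $Q$. So the number of elements on $Q$ strictly increases unless $P$ is good.

\begin{lemma}\label{compress}
If every element of $\cA$ meets every element of $\cB$ in dimension at least $t$, then the same holds for compressions of $\cA$ and $\cB$ from $P$ towards $Q$.
\end{lemma}
\begin{proof}
If one of the two generators is on $P$, the dimension is unchanged, by Lemma \ref{proj}(a). Let $(x,w)\in\cA$ and $(y,v)\in\cB$, with chosen elements $(x,w_x)$ and $(y,v_y)$. The differences for which \eqref{dim} is at least $t$ form a subspace of $W$. It contains $w-v$ and $w_x-v_y$, hence also $(w-w_x)-(v-v_y)$.
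\end{proof}

To study good points we use coordinates at $Q$ from now on. For $\sigma=(x,w)$ and $v\notin w+x$, let $\sigma[v]$ be the generator on $Q$ that has the same projection from $O_v$ as $\sigma$. If $\sigma\in\cS$ and $O_v$ is good, then $\sigma[v]\in\cS$. Lemma \ref{proj}(a), applied at $Q$ and at $O_v$, gives for every generator $y$ of $W$
\begin{equation}\label{switch}
\dim(\sigma[v]^Q\cap y)=\dim\big(\sigma[v]\cap(y,v)\big)=\dim\big(\sigma\cap(y,v)\big).
\end{equation}

\begin{lemma}\label{stable}
Let $\cB$ be a $t$-intersecting set, $t\ge2$, on a parabolic or elliptic quadric. Suppose that every point not collinear with $Q$ is good. Then $\cB^Q$ is $(t+1)$-intersecting and $\cB^Q\subseteq\cB_Q$.
\end{lemma}
\begin{proof}
Let $\sigma=(x,w)\in\cB$ and $y\in\cB^Q$. For all $v\notin w+x$ we have $\sigma[v]\in\cB$, so the dimension in \eqref{switch} is at least $t$. By \eqref{dim}, $x\cap y\ne0$. Taking $w-v\notin(x\cap y)^\perp$, we get $\dim(x\cap y)\ge t+1$. Taking instead $y=x$ and $w-v\in x^\perp\setminus x$, we get $\sigma[v]^Q=x$.
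\end{proof}

\begin{lemma}\label{twoint}
Let $\cA,\cB$ be cross-intersecting sets on a parabolic or elliptic quadric of rank $n\ge3$. If $\cB$ is non-empty and $2$-intersecting, then $|\cA|+q^ns|\cB|\le h_{n+1}$.
\end{lemma}
\begin{proof}
This is clear if $|\cB|=1$. By Lemma \ref{two} it also holds whenever
\begin{equation}\label{small}
|\cB|-1\le D_n/(q^ns^2).
\end{equation}
Pairwise adjacent generators share a hyperplane, so there are at most $s+1$ of them. This gives \eqref{small} for $n=3$.

Let $n=4$. Compress $\cA$ and $\cB$ repeatedly towards a fixed point $Q$, until Lemma \ref{stable} applies to $\cB$. Then $|\cB^Q|\le1$. If $\cB^Q$ is empty, then $|\cB|\le N_2\le q^2s^2$ by Lemma \ref{cross}(a), and \eqref{small} holds. Otherwise $\cB^Q=\{\pi^Q\}$ with $Q\subseteq\pi\in\cB$. By Lemma \ref{proj}(a) and (b), all other elements of $\cB$ are adjacent to $\pi$. Each of them is disjoint from $D_4/s$ generators that meet $\pi$, necessarily in a point. Each such generator is disjoint from $q^3s$ generators adjacent to $\pi$. So
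\[
|\cA|\le N_4-D_4-(|\cB|-1)\frac{D_4}{q^3s^2},
\]
which suffices because $D_4/(q^3s^2)=q^3s^2\ge q^4s$.

It remains to prove \eqref{small} for $n\ge5$. Let $m(n,t)$ be the largest size of a $t$-intersecting set in rank $n$. Compress such a set until Lemma \ref{stable} applies, and count the elements on $Q$ and not on $Q$ separately. For $2\le t\le n-2$ this gives
\[
m(n,t)\le m(n-1,t-1)+q^{n-1}s\,m(n-1,t+1).
\]
In terms of $g(n,t)=m(n,t)q^{n+t-2}s^2/D_n$, this reads
\[
g(n,t)\le q^{3-n}s^{-1}g(n-1,t-1)+g(n-1,t+1).
\]
We have $m(n,1)\le N_{n-1}$, $m(n,n-1)=s+1$ and $m(n,n)=1$. As $s\ge q\ge2$, it follows that $g(n,1)<2.4s$, that $g(3,3)\le1$, and that $g(n,n)$ and $g(n,n-1)$ are at most $3/8$ for $n\ge4$.

Let $G_r$ be the maximum of $g(n,t)$ over $n+t=r$, $2\le t\le n$. Apply the recursion along $n+t=r$, starting from $n=\lceil r/2\rceil$. A step with $t\ge3$ adds at most $2^{2-n}G_{r-2}$, and the step with $t=2$ adds at most $2.4\cdot2^{5-r}$. Hence
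\[
G_6\le1+1.2,\qquad G_7\le\tfrac38+0.6,\qquad G_r\le\tfrac38+\tfrac18G_{r-2}+0.3\quad(r\ge8).
\]
By induction $G_r<1$ for $r\ge7$. So $g(n,2)<1$ for $n\ge5$, which gives \eqref{small}.
\end{proof}

\begin{theorem}\label{quadrics}
Let $d\ge4$ and let $q$ be any prime power. An EKR set of $\cQ(2d,q)$ or $\cQ^-(2d+1,q)$ that is not contained in a star has at most $h_d$ elements. So $\cM(P,\pi)$ is a second largest maximal EKR set.
\end{theorem}
\begin{proof}
For $\cQ(2d,q)$ with $d$ odd we work in a class $\Omega$ of $\cQ^+(2d+1,q)$, as in Example \ref{star}. We call this the \emph{lifted case}. The symbols $s,N_n,D_n,h_d$ keep their parabolic meaning. The factors in Lemma \ref{proj}(b) and (d) are then still $q^{d-1}s$ and $q^{d-2}s$. In the other cases $\Omega$ is the set of all generators. In all cases the stars are the point-pencils of $\Omega$.

Choose an EKR set $\cS\subseteq\Omega$ without a common point, and a point $Q$, so that $|\cS|$ is as large as possible and, subject to this, $|\cS_Q|$ is as large as possible. Then $\cS$ is maximal in $\Omega$.

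\emph{Step 1: we may assume that no line meets all elements of $\cS$.} Suppose that $\ell$ does. At least two of the sets $\cB_X$ in Lemma \ref{proj}(d) are non-empty. In the lifted case they lie in one class of a quadric of even rank, so their sections are still cross-intersecting. Corollary \ref{sum}, applied to the two largest of them, gives
\[
|\cS|\le N_{d-2}+q^{d-2}s\,(N_{d-2}-D_{d-2}+q)=h_d .
\]

\emph{Step 2: if a point $P$ not collinear with $Q$ is not good, then no element of $\cS$ is on $P$, and projection from $P$ is injective on $\cS$.} By Lemma \ref{compress} and the choice of $\cS$ and $Q$, a compression from $P$ towards $Q$ has a common point $R$. Clearly $R\ne P$. If $R$ were collinear with $P$, every element of $\cS^P$ would contain $(P+R)/P$. Then the line $P+R$ would meet all elements of $\cS$. So $R$ is not collinear with $P$. Both claims follow, since the generators on $R$ miss $P$ and have distinct projections from $P$.

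\emph{Step 3: the structure of $\cB=\cS^Q$.} For $x,y\in\cB$, let $L(x,y)$ be $x+y$, $(x\cap y)^\perp$ or $W$, according as $\dim(x\cap y)$ is $0$, $1$ or larger. By \eqref{dim}, the generators $(x,w)$ and $(y,v)$ meet exactly when $w-v\in L(x,y)$. Put $L(x)=\bigcap_{y\in\cB}L(x,y)$. This subspace contains $x$. We claim that for every $\sigma=(x,w)\in\cS$,
\begin{equation}\label{good}
\{v\in W:O_v\text{ is good}\}=w+L(x).
\end{equation}
If $v\in w+x$, then $O_v$ lies on $\sigma$ and is good by Step 2. Let $v\notin w+x$. By \eqref{switch} and the maximality of $\cS$, we have $v\in w+L(x)$ if and only if $\sigma[v]\in\cS$. The latter holds if $O_v$ is good. Conversely, if it holds, then projection from $O_v$ is not injective on $\cS$, so $O_v$ is good by Step 2. This proves \eqref{good}.

It follows that $L=L(x)$ does not depend on $x$, so it contains every element of $\cB$. If two elements of $\cB$ met in exactly a point $R$, then $L\subseteq R^\perp$, and every element of $\cB$ would contain $R$. The line $Q+R$ would then contradict Step 1. So no two elements of $\cB$ meet in exactly a point.

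If no two of them are disjoint either, then $\cB$ is $2$-intersecting, and Lemma \ref{twoint} gives
\[
|\cS|\le|\cS_Q|+q^{d-1}s|\cB|\le h_d .
\]
In the lifted case, $\cB$ and $\cS_Q$ lie in different classes of a quadric of odd rank. So two elements of $\cB$ meet in odd dimension, hence in dimension at least $3$, and they meet the elements of $\cS_Q$ in dimension at least $2$. Thus Lemma \ref{twoint} applies to the sections, and the lifted case is complete.

\emph{Step 4: $\cB$ contains disjoint generators $x,y$.} Now $L=x+y$ carries a hyperbolic quadric of rank $n=d-1$ that contains all elements of $\cB$. By \eqref{good}, each element of $\cB$ is the projection of at most $q^n$ elements of $\cS$ not on $Q$. By Lemma \ref{two} it suffices to show that $q^n|\cB|\le D_n/s$, that is, $|\cB|\le D_{n-1}/q$.

Let $n$ be odd. Then two elements of $\cB$ in the same class of $L$ meet in dimension at least $3$. For $n=3$ we get $|\cB|\le2\le D_2/q$. For $n\ge5$, the part of $\cB$ in each class yields an EKR set of $\cQ(2n-2,q)$. So Lemma \ref{cross}(a) gives $|\cB|<4.8q^{\binom{n-1}2}\le D_{n-1}/q$.

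Let $n$ be even. Then the quadric is elliptic, and $D_{n-1}/q=q^{\binom n2+n-2}$. Each class of $L$ has fewer than $2.4q^{\binom n2}$ elements, which settles $n\ge6$. For $n=4$ only the class of $x$ and $y$ occurs in $\cB$, because an element of the other class would meet both $x$ and $y$ in dimension $3$. So the bound holds here too.
\end{proof}

\begin{remark}
The hyperbolic quadric $\cQ^+(2d+1,q)$ can be read off from $\cQ(2d,q)$, whose numbers we use. For odd $d\ge5$, a maximal EKR set is a union of maximal EKR sets of the two classes, so the second largest size is $N_{d-1}+h_d$. For even $d$, an EKR set meeting both classes corresponds to a cross-intersecting pair of $\cQ(2d,q)$. By Corollary \ref{sum} it has at most $N_d-D_d+1$ elements, and equality forces one part to be a single generator. This recovers Theorem \ref{deboeck}, also for $q=2$.
\end{remark}

\section{Some other examples of large Erd\H{o}s-Ko-Rado sets}\label{sec:examples}

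Two familiar constructions show that Theorem \ref{main} does not extend to smaller rank. We assume $e>0$.

\begin{example}
Let $d=4$. The generators that meet a fixed plane in at least a line form an EKR set of size $(s+1)(1+[3]qs)=h_4$. Every point is missed by more than $q^3s$ of its elements. So it lies in no star and is not of the form $\cM(P,\pi)$.
\end{example}

\begin{example}
Let $d=5$. The generators at distance at most $2$ from a fixed generator form an EKR set that lies in no star. Its size is
\[
1+[5]s+\gs52q\,qs^2=h_5+[4]q^3s^2(q-s).
\]
In $\cH(9,q)$ it therefore has more than $h_5$ elements, for every square $q$. In $\cW(9,q)$ it has exactly $h_5$ elements. It is not of the form $\cM(P,\pi)$, since no line meets all its elements.
\end{example}

\begin{remark}
We have not determined the second largest size in the Hermitian spaces and the symplectic spaces of odd order when the rank is $4$ or $5$, nor in finitely many such spaces of higher rank. We have not computed an explicit bound for these finitely many spaces. For the quadrics not covered by Theorem \ref{main} we have found the second largest size, but not all sets attaining it. We expect that Theorem \ref{main} holds for every $d\ge6$ and every $q$.
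\end{remark}

\end{document}
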